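\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dom}{dom}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Hh}{\mathcal H}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Billiard flights for the first-order weak approximation\\ of reflected diffusions in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Time discretizations of a reflected diffusion are known to reach weak order one when the boundary is smooth. Edges and corners destroy the regularity on which these results rely, and the orders available for general polytopes do not exceed $1/2$. We give an explicit scheme of weak order one for uniformly elliptic diffusions with conormal reflection in an arbitrary bounded convex domain. Each step is a billiard flight of exponential duration. After $n$ steps, the error is $O(1/n)$ in $L^2$ operator norm, with a constant independent of the domain and, for the identity diffusion matrix, of the dimension. The diffusion matrix need only be Lipschitz, and the drift may be discontinuous. We deduce first-order bounds that are uniform in time, and first-order bounds in total variation from any interior point near which the coefficients are smooth. The results extend to Lipschitz domains with a uniform exterior ball. Among polygons, the operator-norm rate holds exactly for the convex ones.
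\end{abstract}

\section{Introduction}

Let $\Omega\subset\RR^d$, $d\ge2$, be a bounded convex open set with outer unit normal $\nu$. We study the simulation of the reflected diffusion
\begin{equation}\label{sde}
dX_t=(a\beta+\dv a)(X_t)\,dt+\sqrt{2a(X_t)}\,dB_t-(a\nu)(X_t)\,d\ell_t ,
\end{equation}
where $a$ is a field of positive definite matrices, $\beta$ is a vector field, $B$ is a Brownian motion, and $\ell$ increases only on $\partial\Omega$. As neither the boundary nor the coefficients will be smooth, we specify $X$ by its transition semigroup $P_t=e^{tL}$. The generator $Lf=\dv(a\nabla f)+a\beta\cdot\nabla f$, with the boundary condition $a\nabla f\cdot\nu=0$, is the operator on $L^2(\Omega)$ associated with the form
\begin{equation}\label{form}
\ip{Lf}{g}=-\ip{a\nabla f}{\nabla g-\beta g},\qquad f,g\in H^1(\Omega).
\end{equation}
Throughout, $\ip\cdot\cdot$ is the $L^2$ inner product, linear in its first argument, and $\|\cdot\|$ is the $L^2$ norm or the corresponding operator norm.

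Nonsmooth domains are common in the two main applications of \eqref{sde}.
\begin{itemize}[leftmargin=*]
\item For $a=I$ and $\beta=-\nabla V$, it is the Langevin diffusion used to sample the density proportional to $e^{-V}$ on a convex body \cite{BEL,Lehec}. The body is often a polytope, and $V$ may contain an $\ell_1$ penalty.
\item The formula $P_tf(x)=\EE_xf(X_t)$ gives a mesh-free method for parabolic Neumann problems. These are frequently posed in polyhedra or in intersections of smooth convex sets.
\end{itemize}

A Markov chain $(Y_k)$ with time step $h$ has \emph{weak order one} if $\EE f(Y_n)-\EE f(X_{nh})=O(h)$ when $nh$ is fixed. Several such chains are known when $\partial\Omega$ is of class $C^4$ or $C^5$ \cite{MT,Gobet,BGT,LST}. Their analysis expands $P_tf$ to fourth order up to the boundary, which is impossible at a corner. In a sector of opening $\alpha\in(\pi/2,\pi)$, the function $P_tf$ generally contains the term $r^{\pi/\alpha}\cos(\pi\vartheta/\alpha)$, so even its second derivatives are unbounded. To our knowledge, it has remained open whether a mesh-free scheme with a fixed step can have order one in every convex domain, even for Brownian motion in a general polytope.

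\subsection*{Contributions}
We answer this question positively for conormal reflection (Section~\ref{sec:main}). Our chain moves along straight lines, rebounds on the boundary, and draws a new direction after an exponential time. Its transition operator $Q$ satisfies
\[
\|Q^n-P_{nh}\|\le \frac{C}{n}\,e^{C\omega nh},
\]
where $\omega$ measures the coefficients and $C$ does not depend on $\Omega$. This yields order one in total variation, also from a deterministic starting point, and uniformly in time. We further show that the order is exact, and that it is lost at a reentrant corner.

The proof (Section~\ref{sec:diff}) needs no pointwise derivative at the boundary. We view one step as an averaged finite difference along the billiard flow. Although the velocity jumps at each rebound, the relevant observables are weakly differentiable along trajectories, and the error of the scheme is given by exact identities between $L^2$ functions. All proofs are deferred to the appendices.

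\section{Overview on the Approximation of Reflected Diffusions}

\subsection{Projection and Penalization}
The projected Euler scheme has weak order essentially $1/2$ in smooth domains \cite{CPS}. Without smoothness, rates come from pathwise estimates. For projection and for penalization, these are $(h\log(1/h))^{1/2}$ in convex polyhedra and $(h\log(1/h))^{1/4}$ in general convex sets \cite{Slo01,Slo13}. Dimension-explicit bounds for the projected Langevin algorithm are given in \cite{BEL,Lehec}. Convergence without a rate is known in much rougher domains \cite{BC}. Special methods exist for reflected Brownian motion in orthants and planar wedges \cite{BM,BK}.

\subsection{Mirror Schemes}
In smooth domains, order one is obtained by a change of local coordinates \cite{MT}, by a half-space approximation \cite{Gobet}, or by mirroring an Euler step that leaves the domain. Bossy, Gobet and Talay \cite{BGT} analyze mirroring for $C^5$ boundaries. Leimkuhler, Sharma and Tretyakov \cite{LST} treat $C^4$ boundaries and ergodic limits. These two papers are the closest to our results. They also cover oblique reflection, which we do not.

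\subsection{Billiards and Velocity Jumps}
Diffusion limits of transport processes with reflection are classical \cite{BLP,Cos}. Ludewig \cite{Lud} approximates heat semigroups on smooth manifolds with boundary by reflected geodesics. Billiard flights of random length are used for uniform sampling in \cite{GP}, and velocity-jump processes with an exact Gibbs equilibrium are studied in \cite{MRZ}. Producing a drift through a biased choice of sign is the principle of the skew-symmetric schemes of \cite{ILNVZ}.

Our analysis borrows two ideas. Elliptic regularity is used to control second derivatives along a transport flow in hypocoercivity \cite{DMS}, including for specular reflection \cite{EL}. Duality and contour integration are used to obtain parabolic error bounds for rough data in finite element theory \cite{Tho}.

\section{First-Order Approximation by Billiard Flights}\label{sec:main}

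We work under the following assumptions, where $\curl\beta=(\partial_i\beta_j-\partial_j\beta_i)_{i<j}$.
\begin{enumerate}[label={\bf (A.\arabic*)}]
\item $\Omega$ is bounded, open and convex.\label{A1}
\item $a$ is symmetric and $\Lambda$-Lipschitz, and $\lambda^{-1}I\le a\le\lambda I$.\label{A2}
\item $\beta$ and its distributional curl are bounded.\label{A3}
\end{enumerate}
We set
\[
\omega=\Lambda^2+\|\beta\|_\infty^2+\|\curl\beta\|_\infty ,
\]
with Euclidean norms inside the suprema. The letters $c,C$ denote positive constants that depend only on $d$ and $\lambda$, and that are \emph{absolute when $a=I$}. The letters $c',C'$ denote constants that may depend on all the data, but not on $h$ or on the test function.

\begin{rem}[Scope of the assumptions]\label{rem:scope}
Assumption~\ref{A3} holds for every Lipschitz $\beta$, and for $\beta=-\nabla V$ with $V$ merely Lipschitz. Assumption~\ref{A1} can be weakened. All the results remain true in a bounded connected Lipschitz domain with a uniform exterior ball, if $\Lambda$ is replaced by $\Lambda+1$ and $c,C$ are allowed to depend on $\Omega$ and $a$; see Appendix~\ref{app:reg}. This class contains every bounded $C^{1,1}$ domain.
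\end{rem}

\subsection{The Scheme}
Let $\sigma$ be the uniform probability on the unit sphere $\Sp$. For $(x,\theta)\in\overline\Omega\times\Sp$, put $|\theta|_x=(\theta\cdot a(x)^{-1}\theta)^{1/2}$ and
\[
v=\sqrt d\,\frac{\theta}{|\theta|_x},\qquad m=\frac{1}{\sqrt{\det a(x)}\,|\theta|_x^{d}},\qquad q=v\cdot\nabla_x\log(m|v|).
\]
We fix bounded Borel versions of $\nabla a$ and $\beta$, so that $|q|\le C\Lambda$. The measure $m(x,\theta)\sigma(d\theta)$ is the law of the direction of a $\mathcal N(0,a(x))$ vector. Under this law, $a^{-1/2}v$ is uniform on $\sqrt d\,\Sp$, hence $\int v\otimes v\,m\,d\sigma=a$.

The \emph{billiard flow} $\Phi_t(x,\theta)$ follows $\dot x=v(x,\theta)$, $\dot\theta=0$ inside $\Omega$. On the boundary, the velocity undergoes the reflection
\begin{equation}\label{refl}
v\ \longmapsto\ v-2\,\frac{v\cdot\nu}{\nu\cdot a\nu}\,a\nu .
\end{equation}
From now on we assume $h\omega\le c/d$, with $c$ small enough, and we set
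\[
\tau=\sqrt h,\qquad M(x,\theta)=1+\tau\,(q+v\cdot\beta)\in[0,2].
\]
Given $Y_k=x$, one step of the scheme is as follows.
\begin{enumerate}
\item Draw $\theta$ with law $m(x,\cdot)\sigma$.
\item Keep $\theta$ with probability $M(x,\theta)/2$, and otherwise replace it by $-\theta$.
\item Draw a standard exponential variable $E$. Let $Y_{k+1}$ be the position of $\Phi_{\tau E}(x,\theta)$.
\end{enumerate}
A flight may be undefined, because it meets a singular point of $\partial\Omega$ or has infinitely many reflections. In that case we set $Y_{k+1}=x$. By Lemma~\ref{lem:flow}, this has probability zero when $Y_k$ has a density. We write $Qf(x)=\EE[f(Y_1)\mid Y_0=x]$.

Flights are broken lines and end at rate $1/(\tau|v|)$ per unit length. They can therefore be simulated exactly by thinning, given the intersection of a ray with $\partial\Omega$ and the normal there. For $a=I$ we have $q=0$, the reflection is specular, and the length of the flight is $\sqrt{dh}\,E$.

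\subsection{Convergence}

\begin{thm}[Order one in operator norm]\label{thm:main}
Under \ref{A1}--\ref{A3}, for all $n\ge1$,
\[
\|Q^n-P_{nh}\|\le\frac Cn\,e^{C\omega nh}.
\]
\end{thm}

In particular, suppose that $X_0$ and $Y_0$ have the same density $\rho\in L^2(\Omega)$, and let $T=nh$. Then the total variation distance between the laws of $X_T$ and $Y_n$ is at most $C|\Omega|^{1/2}\|\rho\|e^{C\omega T}h/T$. The number of faces, the angles and the curvature play no role. The next result removes the need for an initial density.

\begin{thm}[Order one from a point]\label{thm:point}
Assume \ref{A1}--\ref{A3}, and that $a$ and $\beta$ are smooth in a neighborhood of $x\in\Omega$. Fix $T>0$ and let $h=T/n$. Then
\[
\sup_{|f|\le1}\big|\EE_xf(Y_n)-\EE_xf(X_T)\big|\le C'h ,
\]
where the supremum is over Borel functions.
\end{thm}

The exponential growth in Theorem~\ref{thm:main} can be removed, at the price of a constant that depends on the domain. Let $\pi$ be the invariant density of $X$.

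\begin{thm}[Order one uniformly in time]\label{thm:long}
Under \ref{A1}--\ref{A3}, for $h$ small enough and all $n\ge1$,
\[
\|Q^n-P_{nh}\|\le C'(h+1/n).
\]
The chain has a unique invariant density $\pi_h\in L^2(\Omega)$, and $\|\pi_h-\pi\|\le C'h$. If $\beta=-\nabla V$, then $\pi_h=\pi\propto e^{-V}$.
\end{thm}

\subsection{Cost and Sharpness}
A flight can rebound many times near a corner. Nevertheless, reflections account for a vanishing fraction of the work.

\begin{prop}[Number of reflections]\label{prop:cost}
Let $Y_0$ have a density in $L^2(\Omega)$ and let $h=T/n$. The number $N$ of reflections during the first $n$ steps satisfies $\PP(N>r\sqrt n)\le C'r^{-1/2}$ for all $r>0$.
\end{prop}

The order in Theorem~\ref{thm:main} is exact, and some condition on the corners is necessary.

\begin{prop}[Sharpness]\label{prop:sharp}
Let $\Omega$ be a bounded Lipschitz domain, $a=I$, $\beta=0$ and $h=T/n$. Then
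\[
\liminf_{n\to\infty}\,n\,\|Q^n-P_T\|>0 .
\]
If $\Omega$ is a nonconvex polygon, the limit is $+\infty$.
\end{prop}

\section{Differentiation along the Billiard Flow}\label{sec:diff}

\subsection{Weak Differentiability}
Let $\mm=m\,dx\,d\sigma$ and $\Hh=L^2(\Omega\times\Sp,\mm)$. We regard $L^2(\Omega)$ as the subspace of functions that do not depend on $\theta$, and we let $\Pi$ be the orthogonal projector onto it. The words \emph{even} and \emph{odd} refer to $\theta\mapsto-\theta$. Thus $v$ and $q$ are odd, and even functions are orthogonal to odd ones.

\begin{lem}\label{lem:flow}
Let $\Omega$ be a bounded Lipschitz domain.
\begin{enumerate}[label=(\roman*)]
\item For $\mm$-almost every initial condition, $\Phi_t$ is defined for all $t\in\RR$. The maps $F\mapsto F\circ\Phi_t$ form a strongly continuous group on $\Hh$. Its generator $A$ anticommutes with $\theta\mapsto-\theta$, and $A+q/2$ is skew-adjoint. In particular, $A^*=-A-q$.
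\item Let $u\in H^1(\Omega)$, and let $\eta\in H^1(\Omega)^d$ satisfy $a\eta\cdot\nu=0$ on $\partial\Omega$. Then $u$ and $v\cdot\eta$ belong to $\dom A$, and $A$ acts on them as $v\cdot\nabla_x$.
\end{enumerate}
\end{lem}

Call a field $\eta\in L^2(\Omega)^d$ \emph{admissible} if $\curl\eta$ and $\dv(a\eta)$ are in $L^2$ and
\[
\ip{a\eta}{\nabla\varphi}=-\ip{\dv(a\eta)}{\varphi}\qquad\text{for all }\varphi\in H^1(\Omega).
\]
Convexity is used only in the following form of Gaffney's inequality.

\begin{lem}\label{lem:gaffney}
If $\eta$ is admissible, then $W=v\cdot\eta$ belongs to $\dom A$, and
\[
\|AW\|+\|A^*W\|\le C\big(\|\dv(a\eta)\|+\|\curl\eta\|+\Lambda\|\eta\|\big).
\]
\end{lem}

By \eqref{form}, there are two natural families of admissible fields:
\begin{align}
\eta&=\nabla u, &&u\in\dom L: &\dv(a\eta)&=Lu-a\beta\cdot\nabla u, &\curl\eta&=0;\label{fieldu}\\
\eta&=\nabla p-\beta p, &&p\in\dom L^*: &\dv(a\eta)&=L^*p, &\curl\eta&=-\nabla p\wedge\beta-p\curl\beta.\label{fieldp}
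\end{align}
The first shows that $\dom L\subset\dom A^2$. In the second, $p$ itself need not be in $H^2$; only the combination $\nabla p-\beta p$ is regular.

\subsection{Finite Differences}
Since $M-1$ is odd, the direction produced by Steps 1 and 2 has law $Mm\,\sigma$. Averaging over the exponential duration gives
\[
Q=\Pi MR,\qquad R=(I-\tau A)^{-1}.
\]
We introduce the two difference quotients
\[
L_h=\frac{Q-I}{h},\qquad A_h=\frac{R-I}{\tau}=AR .
\]
Let $K=\|q\|_\infty+\|a^{1/2}\beta\|_\infty$ and $\omega_0=144K^2+\omega\le C\omega$. Our restriction on $h$ ensures that $h\omega_0\le1/4$, hence $\tau K\le1/24$.

\begin{prop}[Stability]\label{prop:stab}
We have $\|R\|\le2$ and $\|Q\|\le4$. For $\varphi\in L^2(\Omega)$,
\begin{gather}
\tau\|A_h\varphi\|\le(1+\tau K)\|\varphi\|,\qquad \|(R^*-I)\varphi\|\le\tau\big(\|A_h\varphi\|+2K\|\varphi\|\big),\label{Rb}\\
\big|\ip{L_h\varphi}{\varphi}+\|A_h\varphi\|^2\big|\le3K\|A_h\varphi\|\,\|\varphi\| .\label{coer}
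\end{gather}
\end{prop}

\begin{prop}[Consistency]\label{prop:cons}
Let $u\in\dom L$, $p\in\dom L^*$ and $Z=-A^*\big(v\cdot(\nabla p-\beta p)\big)$. For $\varphi\in L^2(\Omega)$,
\begin{align}
|\ip{(L_h-L)u}{\varphi}|&\le\tau\|A^2u\|\big(\|A_h\varphi\|+4K\|\varphi\|\big),\label{c1}\\
\ip{\varphi}{(L_h^*-L^*)p}&=\tau\ip{A_h\varphi}{Z},\label{c2}\\
\ip{(L_h-L)u}{p}&=h\ip{RA^2u}{Z}.\label{c3}
\end{align}
\end{prop}

Each of the two boundary conditions gains one factor $\sqrt h$, and \eqref{c3} shows that the gains multiply. Two derivatives of $u$ and one derivative of $\nabla p-\beta p$ thus replace the four derivatives of the classical argument. The outcome is a resolvent estimate on
\[
\Sigma=\{z\in\mathbb C:\ |\arg z|\le3\pi/4,\ |z|>\omega_0\}.
\]

\begin{prop}[Resolvent error]\label{prop:res}
For $z\in\Sigma$, the operators $z-L$ and $z-L_h$ are invertible, their inverses have norm at most $4/|z|$, and
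\[
\|(z-L_h)^{-1}-(z-L)^{-1}\|\le Ch .
\]
\end{prop}

\section{Conclusion}
Boundary smoothness is not needed for the first-order weak approximation of a diffusion with conormal reflection. Billiard flights of exponential duration achieve this order in every bounded convex domain, with an operator-norm constant that does not depend on the geometry.

The argument uses the conormal direction to make $v\cdot\nabla u$ continuous across a rebound, so it does not cover oblique reflection. Theorem~\ref{thm:point} does not cover starting points on the boundary. We also leave open whether the mirror schemes of \cite{BGT,LST} keep their order in the presence of corners.

\appendix

\section{Proofs of Section~\ref{sec:main}}
We use the results of Section~\ref{sec:diff}, which are proved independently in Appendices~\ref{app:reg} and~\ref{app:diff}. We also use standard facts about the form \eqref{form} on a bounded connected Lipschitz domain \cite[Chapters 4 and 6]{Ouh}. The semigroup $P_t$ is positive, irreducible and compact, $P_t1=1$, and
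\begin{equation}\label{nash}
\|P_t^*\rho\|\le C't^{-d/4}\|\rho\|_{L^1}\qquad(0<t\le T).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t=nh$. We have $\|Q\|\le4$, and $\|P_t\|\le e^{K^2t/4}$ by \eqref{form}. This settles the case $n\le3$. Let $n\ge4$ and $r=\omega_0+1/t$, so that $hr\le1/2$.

\emph{The contour.} Let $\gamma_0$ consist of the arc $\{|z|=r,\ |\arg z|\le3\pi/4\}$ and of the two radial segments that join its endpoints to $(-1\pm i)/(2h)$. Close it by the arc
\[
\gamma_1=\{z:\ 1+hz=2^{-1/2}e^{is},\ \pi/4\le s\le7\pi/4\}.
\]
By \eqref{Rb} and \eqref{coer}, the numerical range of $Q=I+hL_h$ lies within distance $5\tau K+4\tau^2K^2\le1/4$ of $[0,1]$. If $z$ is on or outside the closed contour, then either $z\in\Sigma$, or $\zeta=1+hz$ satisfies $\operatorname{Re}\zeta\le1/2$ and $|\zeta|\ge2^{-1/2}$. In the latter case $\operatorname{dist}(\zeta,[0,1])\ge1/2$, so $\|(\zeta-Q)^{-1}\|\le4$. Hence the contour encloses the spectrum of $L_h$, and
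\[
Q^n=\frac1{2\pi i}\int_{\gamma_0}(1+hz)^n(z-L_h)^{-1}dz+O(2^{-n/2}).
\]
Extending the two segments to infinity gives the usual representation of $e^{tL}$. Since $\|(z-L)^{-1}\|\le4/|z|$,
\[
P_t=\frac1{2\pi i}\int_{\gamma_0}e^{tz}(z-L)^{-1}dz+O(e^{-n/2}).
\]
Both remainders are in operator norm, with absolute constants.

\emph{Comparison on $\gamma_0$.} Let $b(z)=e^{hr}$ on the arc and $b(z)=e^{-h|z|/3}$ on the segments. On the segments, $|1+hz|^2=1-\sqrt2h|z|+h^2|z|^2\le1-h|z|/\sqrt2$. So $|1+hz|$ and $|e^{hz}|$ are at most $b(z)$ on all of $\gamma_0$, and
\[
|(1+hz)^n-e^{tz}|\le n|hz|^2b^{n-1}\le Cht|z|^2b^n .
\]
By Proposition~\ref{prop:res}, the two integrals differ by at most
\[
Ch\int_{\gamma_0}(1+t|z|)\,b^n\,|dz|\le C\,\frac ht\,(1+tr)^2e^{tr}.
\]
As $h/t=1/n$ and $tr=1+\omega_0t$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
We may assume that $h$ is small. Choose $\delta>0$ such that $B(x,4\delta)\subset\Omega$ and the coefficients are smooth on this ball. Let $|f|\le1$, $u_t(y)=\EE_yf(X_t)$ and $e_k=Q^kf-u_{kh}$. Then $|e_k|\le2$, and Theorem~\ref{thm:main} gives
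\begin{equation}\label{ek}
\|e_k\|\le C'h\qquad(n/2\le k\le n).
\end{equation}

\emph{Step 1: interior consistency.} Let $y\in B(x,2\delta)$, and let $\psi$ be bounded on $\Omega$ and $C^4$ on $\overline B(x,3\delta)$. A flight from $y$ stays in this ball unless $E>c'/\tau$, and this event contributes $O(e^{-c'/\tau})$ to the moments of $E$. Taylor's formula along the flight and $\EE E^j=j!$ give, with $A=v\cdot\nabla_x$,
\[
Q\psi(y)=\Pi\big[M(\psi+\tau A\psi+\tau^2A^2\psi+\tau^3A^3\psi)\big](y)+O(h^2).
\]
The terms of order $\tau$ and $\tau^3$ are odd, and vanish on averaging. The coefficient of $h$ is $\Pi[A^2\psi+(q+v\cdot\beta)A\psi]$. This equals $L\psi$, because $m(AF+qF)=\dv_x(mvF)$. Hence
\begin{equation}\label{local}
|Q\psi-\psi-hL\psi|(y)\le C'h^2\big(\|\psi\|_\infty+\|\psi\|_{C^4(B(x,3\delta))}\big).
\end{equation}
By interior parabolic regularity, each derivative of $u$ is bounded on $[T/4,T]\times B(x,3\delta)$, uniformly in $f$. Therefore
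\begin{equation}\label{localu}
|Qu_{t-h}-u_t|\le C'h^2\qquad\text{on }B(x,2\delta),\ \text{for }T/2\le t\le T.
\end{equation}

\emph{Step 2: smoothing.} We claim that, for $y\in B(x,2\delta)$, $h^{-1/2}\le l\le n$ and bounded Borel $g$,
\begin{equation}\label{smooth}
\EE_y|g(Y_l)|\le C'(lh)^{-d/4}\|g\|+C'h\sup|g| .
\end{equation}
Up to the length $\delta$, the first flight is a segment, and its length has density at most $C'/\tau$ given the direction. Outside an event of probability $C'h$, this length lies in $[h^{3/2},\delta]$. On the complement of that event, $Y_1$ has a subprobability density bounded by $C'\tau^{-1}h^{-3(d-1)/2}\le C'h^{-2d}$.

Let $j=\lfloor(l-1)/(4d)\rfloor\ge l/(8d)$. For any subprobability density $\rho$, Theorem~\ref{thm:main} and \eqref{nash} give
\[
\|Q^{*j}\rho\|\le C'(lh)^{-d/4}+C'h^{1/2}\|\rho\| .
\]
Apply this inequality $4d$ times, and use $\|Q\|\le4$ for the remaining steps, which number fewer than $4d$. The density at time $l$ then has norm at most $C'(lh)^{-d/4}$. This proves \eqref{smooth}.

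\emph{Step 3: iteration over nested balls.} Let $\kappa>0$ be a small constant, fixed below. Put
\[
\delta_j=2^{-j}\delta,\qquad l_j=\lfloor\kappa\delta_j^2/h\rfloor,\qquad n_j=n-\sum_{i<j}l_i,\qquad B_j=\overline B(x,2\delta-2\delta_j),
\]
\[
S_j=\sup\{|e_k(y)|:\ y\in B_j,\ n_j\le k\le n\},\qquad J=\big\lceil\tfrac18\log_2(1/h)\big\rceil .
\]
For $\kappa$ small, $n_j\ge n/2$ for all $j$. For $j<J$ we have $\delta_j\ge\delta h^{1/8}$, hence $l_j\ge h^{-1/2}$.

Fix $j<J$, $y\in B_j$ and $n_j\le k\le n$. Start the chain at $y$ and let
\[
\varsigma=l_j\wedge\min\{i:\ |Y_i-y|>\delta_j/2\}.
\]
Before $\varsigma$ the chain is in $B(x,2\delta)$. The process $Q^{k-i}f(Y_i)$ is a martingale, so optional stopping and \eqref{localu} give
\[
|e_k(y)|\le\EE|e_{k-\varsigma}(Y_\varsigma)|+C'h .
\]
By \eqref{ek} and \eqref{smooth}, the event $\{\varsigma=l_j\}$ contributes at most $C'h\,2^{jd/2}$. On $\{\varsigma<l_j\}$, we have $Y_\varsigma\in B_{j+1}$ unless some flight is longer than $\delta_j/2$. The latter event has probability at most $n\exp(-c'\delta_j/\tau)\le h$.

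Next, \eqref{local} with $\psi=|\cdot-y|^2$ gives $\EE|Y_\varsigma-y|^2\le C_1hl_j$, where $C_1$ does not depend on $j$, $h$ or $\kappa$. Thus $\PP(\varsigma<l_j)\le4C_1\kappa$. Choosing $\kappa$ so that $4C_1\kappa\le2^{-d-8}$, we obtain
\[
S_j\le C'h\,2^{jd/2}+2^{-d-8}S_{j+1}\qquad(0\le j<J).
\]
Since $S_J\le2$ and $2^{-8J}\le h$, iteration gives $|e_n(x)|=S_0\le C'h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
A compact, positive, irreducible Markov semigroup converges in norm to its equilibrium projector. Hence $\sup_t\|P_t\|<\infty$, and there is $t_0>0$ such that $\|P_t^*\rho\|\le\|\rho\|/4$ whenever $\int\rho=0$ and $t\ge t_0$.

Let $l=\lceil t_0/h\rceil$. Theorem~\ref{thm:main} gives $\|Q^k-P_{kh}\|\le C'/k$ for $k\le2l$. Since $Q1=1$, the operator $Q^{*l}$ preserves the functions of mean zero, and for small $h$ it contracts them by a factor $1/2$. For $\rho\in L^2$, the function $d_k=(Q^{*k}-P_{kh}^*)\rho$ has mean zero, and
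\[
\|d_{k+l}\|=\|Q^{*l}d_k+(Q^{*l}-P_{lh}^*)P_{kh}^*\rho\|\le\tfrac12\|d_k\|+C'h\|\rho\| .
\]
The first claim follows by induction, starting from $l\le k<2l$.

By the contraction principle, $Q^{*l}$ has a unique fixed point $\pi_h$ among probability densities in $L^2$. By uniqueness, $Q^*\pi_h=\pi_h$. Moreover,
\[
\|\pi_h-\pi\|\le\tfrac12\|\pi_h-\pi\|+\|(Q^{*l}-P_{lh}^*)\pi\|,
\]
so $\|\pi_h-\pi\|\le C'h$. Finally, if $\beta=-\nabla V$, then $p=e^{-V}$ satisfies $\nabla p-\beta p=0$. Hence $L^*p=0$ and $Z=0$, and \eqref{c2} gives $Q^*p=p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cost}]
First take $\beta=0$ and $Y_0$ uniform. The chain is stationary, by \eqref{c2} with $p=1$. Let $\mu$ be the finite flux measure on $\Gamma_-$ from the proof of Lemma~\ref{lem:flow}. The Jacobian computed there shows that the $\mm$-integral of the number of reflections before time $t$ is at most $te^{Kt}\mu(\Gamma_-)$. Averaging over $t=\tau E$ and using $M\le2$, we get $\EE N\le C'n\tau\le C'\sqrt n$.

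In general, let $\rho$ be the density of $Y_0$. With respect to the preceding case, the joint law of $Y_0$, the directions and the durations has density
\[
|\Omega|\,\rho(Y_0)\prod_{k<n}\Big(1+\frac{\tau\,v\cdot\beta}{1+\tau q}\Big)(Y_k,\theta_k).
\]
Each factor of the product has conditional second moment at most $1+2hK^2$. The second moment of the density is thus at most $|\Omega|\|\rho\|^2e^{2K^2T}$. The Cauchy--Schwarz and Markov inequalities conclude the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Here $K=0$ and $A$ is skew-adjoint. Proposition~\ref{prop:stab} does not use convexity, and shows that $Q$ is self-adjoint with $0\le Q\le I$. Let $L\varphi=-\gamma\varphi$ with $\gamma>0$ and $\|\varphi\|=1$. Since $\|RF\|^2=\|F\|^2-h\|ARF\|^2$ for every $F\in\Hh$,
\[
\ip{Q\varphi}\varphi=1-h\|RA\varphi\|^2=1-h\gamma+h^2b_h,\qquad b_h=\|ARA\varphi\|^2 .
\]
By the spectral theorem, $b_h$ increases to a limit $b$ as $h\downarrow0$. We have $b=\|A^2\varphi\|^2$ if $A\varphi\in\dom A$, and $b=\infty$ otherwise.

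If $b<\infty$, then $\Pi A^2\varphi=L\varphi$, so $b\ge\gamma^2$. In this case we may also test $A^2\varphi$ against $\chi(x)w(\theta)$, with $\chi\in C_c^\infty(\Omega)$ and $w$ a quadratic form. This shows that $\varphi\in H^2(\Omega)$.

Jensen's inequality gives $\ip{Q^n\varphi}\varphi\ge\ip{Q\varphi}\varphi^n$. Hence
\[
\liminf_{n\to\infty}\,n\,\ip{(Q^n-P_T)\varphi}\varphi\ge T^2e^{-\gamma T}(b-\gamma^2/2)>0 .
\]
It remains to find an eigenfunction outside $H^2$ when $\Omega$ is a nonconvex polygon. On any polygon, the $H^2$ functions that satisfy the Neumann condition obey $\|u\|_{H^2}\le C'(\|\Delta u\|+\|u\|)$ \cite[Section 4.3.1]{Gri}. If all eigenfunctions were in $H^2$, density would give $\dom L\subset H^2$. But at a corner of opening $\alpha>\pi$, a radial truncation of $r^{\pi/\alpha}\cos(\pi\vartheta/\alpha)$ belongs to $\dom L\setminus H^2$.
\end{proof}

\section{Regularity of Admissible Fields}\label{app:reg}
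For $a=I$ and $\Omega$ bounded and convex, Gaffney's inequality states that every admissible field belongs to $H^1$ and satisfies
\begin{equation}\label{gaff}
\|\nabla\eta\|^2\le\|\dv\eta\|^2+\|\curl\eta\|^2 ;
\end{equation}
see \cite{Mit} and \cite[Lemma 3.2]{Pau}. We pass to Lipschitz matrices by the usual method of freezing the coefficients.

\begin{proof}[Proof of Lemma~\ref{lem:gaffney}]
For $a=I$, Lemma~\ref{lem:flow} gives $AW=-A^*W=v\cdot(\nabla\eta)v$. The fourth moments of the sphere give $\|AW\|^2\le\|\dv\eta\|^2+2\|\nabla\eta\|^2$. The claim follows from \eqref{gaff}, with an absolute constant.

In general, it suffices to prove that $\eta\in H^1$ and
\begin{equation}\label{gaffa}
\|\nabla\eta\|\le C\big(\|\dv(a\eta)\|+\|\curl\eta\|+\Lambda\|\eta\|\big).
\end{equation}
Indeed, Green's formula then gives $a\eta\cdot\nu=0$. So Lemma~\ref{lem:flow} applies, and $|AW|+|qW|\le C(|\nabla\eta|+\Lambda|\eta|)$.

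Suppose first that $|a-I|\le\varepsilon$ on $\Omega$. Let $\mathcal P$ be the orthogonal projector of $L^2(\Omega)^d$ onto $(\nabla H^1)^\perp$, and let $w=a\eta$. Then
\[
w=(I-\mathcal P)w+\mathcal P\eta+\mathcal Tw,\qquad \mathcal T=\mathcal P(I-a^{-1}).
\]
The field $(I-\mathcal P)w$ is a gradient, with the same divergence and normal trace as $w$. For any $F$, the field $\mathcal PF$ has zero divergence, zero normal trace, and the same curl as $F$. By \eqref{gaff},
\[
\|\nabla(I-\mathcal P)w\|\le\|\dv w\|,\qquad\|\nabla\mathcal PF\|\le\|\curl F\| .
\]
Consequently $\|\mathcal TF\|\le C\varepsilon\|F\|$ and $\|\nabla\mathcal TF\|\le C\varepsilon\|\nabla F\|+C\Lambda\|F\|$. Take $\varepsilon$ small and $C_2$ large, depending only on $d$. Then $\mathcal T$ contracts both $\|F\|$ and $\|\nabla F\|+C_2\Lambda\|F\|$ by a factor $1/2$. The Neumann series for $w$ thus converges in $H^1$, which gives \eqref{gaffa}.

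A linear change of variables, under which $\eta$ transforms like a gradient, preserves convexity and admissibility. So \eqref{gaffa} holds whenever $|a-a(x_0)|\le c$ on $\Omega$ for some $x_0$. This includes the case $\Lambda=0$.

For $\Lambda>0$, take a partition of unity $(\chi_j)$ subordinate to balls with centers $x_j\in\Omega$, radius $c/\Lambda$ and bounded overlap, such that $|\nabla\chi_j|\le C\Lambda$. Let $\tilde\chi_j$ be a cutoff equal to $1$ on the $j$th ball and supported in its double. The matrix $a_j=a(x_j)+\tilde\chi_j(a-a(x_j))$ is close to a constant and is $C\Lambda$-Lipschitz. The field $\chi_j\eta$ is admissible for $a_j$. Summing the squares of the resulting estimates gives \eqref{gaffa}, with a constant independent of $\Omega$.
\end{proof}

\begin{proof}[Proof of the extension in Remark~\ref{rem:scope}]
Let $\Omega$ be a bounded Lipschitz domain with a uniform exterior ball. For $a=I$, admissible fields still belong to $H^1$ \cite[Proposition 3.1 and Theorem 4.1]{MTV}. By the closed graph theorem, $\|\eta\|_{H^1}\le C'(\|\dv\eta\|+\|\curl\eta\|+\|\eta\|)$. This class of domains is stable under invertible linear maps. The preceding argument therefore applies in a small ball around each $x_0\in\overline\Omega$, with $\varepsilon$ depending on $x_0$. A finite subcover gives \eqref{gaffa} with $\Lambda+1$ in place of $\Lambda$. All the other proofs use only that $\Omega$ is a bounded connected Lipschitz domain.
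\end{proof}

\section{Proofs of Section~\ref{sec:diff}}\label{app:diff}

\begin{proof}[Proof of Lemma~\ref{lem:flow}]
Let $\Gamma_\pm=\{(x,\theta)\in\partial\Omega\times\Sp:\ \pm\theta\cdot\nu>0\}$. With $k=m|v|$, the flux measure $\mu=k\,|\theta\cdot\nu|\,dS\,d\sigma$ is finite.

By the area formula, almost every line of direction $\theta$ meets $\partial\Omega$ at finitely many points, all of them regular and transversal. Up to a null set, $\Omega\times\Sp$ is therefore a disjoint union of chords from $\Gamma_-$ to $\Gamma_+$. Lebesgue measure on the lines of direction $\theta$ equals $|\theta\cdot\nu|\,dS$ at either end of a chord. If $t$ denotes time along the chord, then $\mm=k\,|\theta\cdot\nu|\,dS\,d\sigma\,dt$.

Since $\frac d{dt}\log k=q$, free motion has Jacobian $\exp\int q\,dt$ for both $\mm$ and $\mu$. The map \eqref{refl} is an involutive isometry of $|\cdot|_x$ and changes the sign of $v\cdot\nu$. It therefore carries $\mu|_{\Gamma_+}$ to $\mu|_{\Gamma_-}$. So the billiard map $\mathcal B$ of $\Gamma_-$ is a bijection modulo null sets, with Jacobian $\exp\int q\,dt$.

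We next exclude an accumulation of reflections. Let $s>0$ denote the duration of a chord, and let $\mathcal Z=\{\sum_{j\ge0}s\circ\mathcal B^j\le t\}$. For all $j$ and $\varepsilon>0$,
\[
\mu\big(\mathcal Z\cap\{s\circ\mathcal B^j<\varepsilon\}\big)\le e^{t\|q\|_\infty}\mu(s<\varepsilon).
\]
On $\mathcal Z$ we have $s\circ\mathcal B^j\to0$. Letting $j\to\infty$ and then $\varepsilon\to0$ gives $\mu(\mathcal Z)=0$. Thus the flow is defined almost everywhere for all positive times. The map $\theta\mapsto-\theta$ conjugates $\Phi_t$ to $\Phi_{-t}$. This handles negative times and gives the anticommutation property.

The Jacobian of $\Phi_t$ is $J_t=\exp\int_0^tq\circ\Phi_s\,ds$, so $F\mapsto J_t^{1/2}F\circ\Phi_t$ is a unitary group. It is strongly continuous on $C_c(\Omega\times\Sp)$ by dominated convergence, hence on $\Hh$. As $t\to0$, $(J_t^{1/2}-1)/t$ tends to $q/2$ boundedly and in measure. The generator of the unitary group is thus $A+q/2$, and Stone's theorem proves (i).

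For (ii), let $F=u$ or $F=v\cdot\eta$. By smooth approximation and the trace theorem, $F$ is absolutely continuous on almost every chord, with end values given by its trace. At a reflection, $u$ does not change. The function $v\cdot\eta$ changes by $-2(v\cdot\nu)(a\eta\cdot\nu)/(\nu\cdot a\nu)=0$. Hence $F\circ\Phi_t-F=\int_0^t(v\cdot\nabla_xF)\circ\Phi_s\,ds$ almost everywhere, which proves (ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stab}]
The operator $R_0=(I-\tau(A+q/2))^{-1}$ is normal, with $\|R_0\|\le1$ and $\|R_0-I\|\le1$. From $R=R_0-\frac\tau2R_0qR$ we get $\|R\|\le2$ and $\|R-R_0\|\le\tau K$. Since $\|(R_0^*-I)\varphi\|=\|(R_0-I)\varphi\|$, both bounds in \eqref{Rb} follow. We also have
\begin{equation}\label{Mb}
\Pi M=1,\qquad\|(M-1)\varphi\|\le\tau K\|\varphi\|\quad\text{for }\varphi\in L^2(\Omega),
\end{equation}
which gives $\|Q\|\le4$.

Let $F=R\varphi$ and $G=AF=A_h\varphi$, so that $F=\varphi+\tau G$. Denote even and odd parts by the subscripts $e$ and $o$. Then
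\[
F_o=\tau G_o,\qquad \varphi=F_e-\tau G_e,\qquad G_e=AF_o,\qquad G_o=AF_e .
\]
Using $A^*=-A-q$, we find
\[
\ip G\varphi=\ip{AF_o}{F_e}-\tau\|G_e\|^2=-\tau\|G\|^2-\tau\ip{G_o}{qF_e}.
\]
Therefore
\[
\ip{L_h\varphi}\varphi=\tau^{-1}\ip G{M\varphi}=-\|G\|^2-\ip{G_o}{qF_e}+\tau^{-1}\ip G{(M-1)\varphi}.
\]
Now \eqref{coer} follows from $\|F\|\le2\|\varphi\|$ and \eqref{Mb}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cons}]
Since $u\in\dom A^2$,
\begin{equation}\label{taylor}
A_hu=Au+\tau RA^2u .
\end{equation}
For $g\in H^1$, \eqref{form} reads $\ip{Lu}g=-\ip{Au}{Ag-(v\cdot\beta)g}$. Hence
\[
Lu=\Pi\big[A^2u+(q+v\cdot\beta)Au\big].
\]
On the other hand, $L_hu=\tau^{-1}\Pi MA_hu=\Pi[(q+v\cdot\beta)Au+MRA^2u]$, because $Au$ is odd. Subtracting,
\[
\ip{(L_h-L)u}\varphi=\ip{A^2u}{(R^*-I)\varphi}+\ip{RA^2u}{(M-1)\varphi}.
\]
Together with \eqref{Rb} and \eqref{Mb}, this proves \eqref{c1}.

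Let $W=v\cdot(\nabla p-\beta p)$. It is odd, and it belongs to $\dom A$ by \eqref{fieldp} and Lemma~\ref{lem:gaffney}. The definition of $M$ gives
\[
Mp=(I-\tau A^*)p-\tau W .
\]
Since $\ip\varphi W=0$, it follows that
\[
\ip{Q\varphi}p=\ip{R\varphi}{Mp}=\ip\varphi p-\tau\ip{R\varphi}W=\ip\varphi p-h\ip{AR\varphi}W .
\]
Thus $\ip{L_h\varphi}p=\ip{R\varphi}Z=\ip\varphi Z+\tau\ip{A_h\varphi}Z$. For $\varphi\in H^1$ we have $\ip\varphi Z=-\ip{A\varphi}W=\ip\varphi{L^*p}$, and the equality of the outer terms extends to $L^2$ by density. This proves \eqref{c2}.

Finally, take $\varphi=u$ in \eqref{c2} and insert \eqref{taylor}. As $Au$ is odd and $Z$ is even, we obtain \eqref{c3}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:res}]
Put $\|\varphi\|_z^2=|z|\|\varphi\|^2+\|A_h\varphi\|^2$. For $s,t\ge0$ and $z\in\Sigma$, we have $|zs+t|\ge\cos(3\pi/8)(|z|s+t)\ge\frac38(|z|s+t)$. Since $|z|\ge144K^2$, the right side of \eqref{coer} is at most $\frac18\|\varphi\|_z^2$. Hence
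\begin{equation}\label{sector}
|\ip{(z-L_h)\varphi}\varphi|\ge\tfrac14\|\varphi\|_z^2 .
\end{equation}
The same bound holds for the form of $z-L$, with $\|a^{1/2}\nabla\varphi\|$ in place of $\|A_h\varphi\|$. The Lax--Milgram lemma gives invertibility and the bound $4/|z|$.

Let $\|f\|=\|g\|=1$, and set
\[
u=(z-L)^{-1}f,\qquad p=(\bar z-L^*)^{-1}g,\qquad p_h=(\bar z-L_h^*)^{-1}g .
\]
Coercivity gives $|z|\|u\|+|z|^{1/2}\|\nabla u\|\le C$, and likewise for $p$. Since $|z|\ge\omega$, both fields \eqref{fieldu} and \eqref{fieldp} satisfy $\|\dv(a\eta)\|+\|\curl\eta\|+\Lambda\|\eta\|\le C$. By Lemma~\ref{lem:gaffney},
\[
\|A^2u\|+\|Z\|\le C .
\]
The difference $\varphi=p_h-p$ solves $(\bar z-L_h^*)\varphi=(L_h^*-L^*)p$. By \eqref{sector} and \eqref{c2}, $\frac14\|\varphi\|_z^2\le\tau\|A_h\varphi\|\|Z\|$, so $\|\varphi\|_z\le4\tau\|Z\|$. The resolvent identity gives
\[
\ip{(z-L_h)^{-1}f-u}g=\ip{(L_h-L)u}{p}+\ip{(L_h-L)u}{\varphi}.
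\]
By \eqref{c3}, the first term has modulus at most $2h\|A^2u\|\|Z\|$. By \eqref{c1}, the second has modulus at most $2\tau\|A^2u\|\|\varphi\|_z\le8h\|A^2u\|\|Z\|$. Their sum is at most $Ch$.
\end{proof}

\end{document}
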